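\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
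\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ld}{ld}

\begin{document}

\title[Singular fibers over arbitrary bases]{Kodaira-type classification of singular fibers of abelian fibrations over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to S$ be a minimal abelian fibration of relative dimension $n$, with smooth total space, over a normal base of any dimension. We determine exactly which schemes occur as its fibers, up to multiplicity, when the abelian variety part has dimension at least $n-1$. Apart from abelian varieties, they are the twisted products of an abelian variety with a genus one curve of one of three kinds: contracted, collapsed, or pinched. This extends Kim's classification from curves to arbitrary bases, adds a converse, and supplies a family of unstable fibers missing from it.
\end{abstract}

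\maketitle
\tableofcontents

\section{Introduction}

Kodaira \cite{Kod63} listed the singular fibers of relatively minimal elliptic surfaces. Matsushita \cite{Mat01} and Hwang--Oguiso \cite{HO09,HO11} found that the general singular fibers of a Lagrangian fibration are assembled from Kodaira's curves and an abelian variety. Kim \cite{Kim26} then freed this picture from the symplectic form. He considered a minimal abelian fibration of relative dimension $n$ over a curve, assumed that the special fiber has an abelian variety part of dimension at least $n-1$ (\emph{$\delta$-regularity}), and gave a list of semistable, unstable, and multiple fibers.

These results concern fibers in codimension one. The hypothesis on the abelian variety part makes sense over a base of any dimension, and fibers satisfying it keep degenerating in higher codimension. This is familiar for $n=1$, where the hypothesis is empty. Miranda \cite{Mir83} noticed that the non-Kodaira fibers of his elliptic threefolds are contractions of Kodaira fibers, and Cattaneo \cite{Cat13} proved this for equidimensional crepant resolutions of Weierstrass threefolds. In this paper we remove the restriction on the base, for every $n$ and without assuming a section, and obtain a list that is both necessary and sufficient.

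We work over $\CC$. The statement involves three notions.
\begin{itemize}
\item The integer $\delta(s)$ is $n$ minus the dimension of the abelian variety part of $\Pic^\circ(X_s)$ (Definition~\ref{def:delta}).
\item The \emph{primitive fiber} $X_s^\flat\subset X_s$ is the fiber with its multiplicity removed (Definition~\ref{def:primitive}). Over a curve, it is $\frac1mX_s$ for a fiber of multiplicity $m$. It is $X_s$ itself if $S$ is smooth and there are no multiple fibers in codimension one.
\item The \emph{twisted product} $C\times_{\sigma,\epsilon}A$ of a genus one curve $C$ and a polarized abelian variety $(A=W/\Lambda,Q)$ depends on a vector $\sigma\in H_1(A,\CC)$ and a homomorphism $\epsilon:\Lambda\to\Aut(C)$ with finite image (Definition~\ref{def:twisted}). It is a quotient $P/\Lambda$, where $P\to C$ is a principal $W$-bundle determined by $\sigma$. An element $\lambda$ acts by combining the translation by $\lambda$, the flow of the canonical vector field of $C$ for time $2\pi iQ(\sigma,\lambda)$, and $\epsilon(\lambda)$.
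\end{itemize}

\begin{theorem}\label{thm:main}
Let $f:X\to S$ be a minimal abelian fibration of relative dimension $n$, with $X$ smooth and $S$ normal of any dimension. Let $s\in S$ satisfy $\delta(s)\le1$.
\begin{enumerate}
\item The primitive fiber $X_s^\flat$ is an abelian variety or a twisted product $C\times_{\sigma,\epsilon}A$. Here $\dim A=n-1$, and $C$ is the central fiber of a surface $Z$ over a disc, of one of the following kinds (Definition~\ref{def:curves}).
\begin{itemize}
\item \textnormal{(Contracted)} $Z$ is obtained by contracting some components, possibly none, of a non-multiple Kodaira fiber.
\item \textnormal{(Collapsed)} $Z$ is obtained from a Kodaira fiber $m\mathrm I_r$ by at most four blowups, followed by a contraction that collapses the curve of type $\mathrm I_r$ to a point.
\item \textnormal{(Pinched)} $Z$ is obtained from a Kodaira fiber $m\mathrm I_r$ by blowups and contractions, followed by gluing the curve of type $\mathrm I_r$ to itself so that it becomes a tree of rational curves. It is a local complete intersection with trivial dualizing sheaf, and $\cT^1_Z$ has non-negative degree on each double curve.
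\end{itemize}
\item Conversely, every such twisted product is the primitive fiber of such a fibration at a point with $\delta\le 1$. If $\epsilon$ is trivial, it is an actual fiber over a smooth base of dimension $3$, and over a curve if moreover $C$ is a Kodaira fiber.
\end{enumerate}
\end{theorem}

Table~\ref{table:kinds} compares the three kinds. The last two contain infinitely many curves that are not contractions of Kodaira fibers. They are not needed in the presence of a section.

\begin{table}[h]
\begin{tabular}{|c||c|c|}\hline
Kind & Singularities of $Z$ & Example of $C$\\ \hline\hline
contracted & Du Val & a triple line in $\PP^2$\\ \hline
collapsed & one simple elliptic or cusp, others Du Val & $\PP^1$ with any multiplicity\\ \hline
pinched & non-normal, semi-log canonical & $(x^2=y^2=0)\subset\PP^3$\\ \hline
\end{tabular}
\medskip
\caption{The three kinds of curves. The kinds overlap for small $m$.}
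\label{table:kinds}
\end{table}

\begin{corollary}\label{cor:section}
In Theorem~\ref{thm:main}, assume that $S$ is smooth and $f$ has a meromorphic section near $s$. This holds if $X_s$ has a generically reduced component. Then $X_s$ is an abelian variety or a twisted product with a contracted curve $C$.
\end{corollary}

The abelian variety is separated from the curve by the following theorem. It needs neither the smoothness of $X$ nor any bound on $\delta(s)$.

\begin{theorem}[Theorem~\ref{thm:suspension}]\label{thm:main2}
Let $f:X\to S$ be a minimal abelian fibration and put $a=n-\delta(s)$. Near $s$, the space $X$ is the quotient by $\ZZ^{2a}$ of a principal $\CC^a$-bundle over a space $\cC$. The space $\cC$ is terminal, has torsion canonical class, and is proper over $S$. Its general fiber is a union of complex tori of dimension $\delta(s)$.
\end{theorem}

Let us compare with \cite{Kim26}. If $S$ is a curve and $\delta(s)=1$, then $\cC$ is a terminal surface, hence smooth. So $X$ is automatically smooth and $C$ is a Kodaira fiber. The twisted products with $\sigma=0$ are the quotients of products in Kim's list, and those with $C$ of type $\mathrm I_r$ are his cycles of $\PP^1$-bundles. However, an unstable curve $C$ also admits twisted products that are not quotients of products. Thus part (2) of the main theorem of \cite{Kim26}, and the splitting $P_s^\circ=\GG_a\times A$ of the N\'eron fiber asserted there, do not hold as stated; see Example~\ref{ex:nonsplit}.

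We also state what is not done here. Fibers with $\delta(s)\ge2$ are not classified, and Theorem~\ref{thm:main2} only removes their abelian variety part. We do not determine which $\epsilon$ occur over a base that is smooth, or of a prescribed dimension. Finally, the smoothness of $X$ cannot be dropped from Theorem~\ref{thm:main} over higher-dimensional bases (Example~\ref{ex:terminal}).

\subsection{Strategy of the proof}
In \S\ref{sec:models} we define the primitive fiber. This uses the recent theorem that finite images of smooth germs are quotient singularities \cite{FC26,LS26}.

Theorem~\ref{thm:main2} is proved in \S\ref{sec:suspension}. Classes in $H^1(X)$ produce vertical vector fields, and we show that $a$ of them act properly on a lattice cover of $X$. Vector fields of this kind also follow from the work of Takegoshi \cite{Tak95} and Koll\'ar \cite{Kol25}; we give a direct $L^2$ argument. The result is a relative analog of Lieberman's theory of vector fields without zeros \cite{Lie78}.

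In \S\ref{sec:genusone} we treat the resulting genus one fibration. The main point is that the Weierstrass coefficients of its Jacobian cannot both vanish to orders greater than $4$ and $6$. We prove this by cutting down families of arcs, in the spirit of \cite{EMY03,ELM04}. The obstacle is that an arc need not lift to the total space, a phenomenon related to the isolated multiple fibers of \cite{DG94}. We overcome it by specializing to a well-chosen cusp of a modular curve.

In \S\ref{sec:twisted} we reassemble the fiber. Riemann's bilinear relation ties the principal bundle to the lattice action, leaving the single parameter $\sigma$. The same relation produces the ample line bundle needed for the converse. Examples are in \S\ref{sec:examples}, and two lemmas on group actions are in the appendix.

\section{Models and primitive fibers}\label{sec:models}

We work with complex spaces, and fibers carry their scheme structure. All statements are local around a point $s\in S$, and we shrink $S$ without comment. We write $b=\dim S$.

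\subsection{Minimal abelian fibrations}

\begin{definition}
An \emph{abelian fibration} of relative dimension $n$ is a projective surjection $f:X\to S$ of connected normal complex spaces, whose fibers have pure dimension $n$ and whose general fiber is an abelian variety. It is \emph{minimal} if $X$ is terminal and $K_X$ is numerically $f$-trivial.
\end{definition}

Let $S_0\subset S_{\rm reg}$ be the open set over which $f$ is smooth. Weil divisors can be pulled back by $f$, since it is equidimensional. The \emph{multiplicity} of $f$ over a prime divisor $B$ is the greatest common divisor of the coefficients of $f^*B$. If it is always $1$, we say that there are \emph{no multiple fibers in codimension one}.

\begin{lemma}\label{lem:K}
If $f$ is minimal, then $K_X$ is torsion. If moreover $S$ is smooth and there are no multiple fibers in codimension one, then $K_X\sim0$.
\end{lemma}

\begin{proof}
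A nonzero section of $f_*\omega_X$ has a divisor $D$ disjoint from the general fiber. Each component of $D$ dominates a prime divisor $B_i$. Zariski's lemma, applied over general points of the $B_i$, gives $D=\sum c_if^*B_i$ with $c_i\in\QQ$. Restricting $D$ to a general local multisection and taking the norm shows that $\sum c_iB_i$ is $\QQ$-Cartier. In the second case the $c_i$ are integers and the $B_i$ are principal.
\end{proof}

\begin{definition}\label{def:delta}
Let $\tilde E_i$ be resolutions of the irreducible components $E_i$ of $X_s$. The image of $H^1(X_s,\QQ)\to\bigoplus H^1(\tilde E_i,\QQ)$ is a Hodge structure $\mathsf H$ of weight one. We put $a=\frac12\dim\mathsf H$ and $\delta(s)=n-a$.
\end{definition}

The kernel of $\Pic^\circ(X_s)\to\prod\Pic^\circ(\tilde E_i)$ is affine, so $a$ is the dimension of the abelian variety part of $\Pic^\circ(X_s)$. By \cite[\S2.4]{Kim26}, a $\delta$-regular minimal fibration over a curve has $\delta(s)\le1$.

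\subsection{Removing the multiplicity}

\begin{theorem}[{\cite{FC26}; see also \cite{LS26}}]\label{thm:quotient}
If a normal complex analytic germ is the image of a smooth germ under a finite surjection, then it is a quotient singularity.
\end{theorem}

\begin{proposition}\label{prop:cover}
Let $f$ be an abelian fibration with $X$ smooth. There is a unique finite Galois cover of germs $(T,0)\to(S,s)$, say with group $G$, such that
\begin{enumerate}
\item $T$ is smooth,
\item the normalization $Y$ of $X\times_ST$ is \'etale over $X$, and
\item $Y\to T$ has no multiple fibers in codimension one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_i$ be the prime divisors with multiplicity $m_i>1$. By Abhyankar's lemma and purity, (2) and (3) say that $T\to S$ is ramified to order $m_i$ along $B_i$ and along no other divisor. Let $G$ be the quotient of the local fundamental group of $S'=S_{\rm reg}\setminus\bigcup B_i$ by the $m_i$-th powers of the meridians of the $B_i$.

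Take a germ of a $b$-dimensional submanifold $\Sigma\subset X$ meeting $X_s$ in one point. It is finite over $S$, and its ramification indices over $B_i$ are multiples of $m_i$. The fundamental group of the preimage of $S'$ in $\Sigma$ is generated by meridians, so it maps trivially to $G$. Its image in $\pi_1(S')$ has finite index. Hence $G$ is finite, and the corresponding normal cover $T$ is a finite image of $\Sigma$. By Theorem~\ref{thm:quotient}, $T$ is a quotient singularity. It has no nontrivial cover that is \'etale in codimension one, so it is smooth.

In particular $S$ has a smooth cover that is \'etale in codimension one. There we can extract an $m_i$-th root of an equation of the preimage of $B_i$, so the meridian of $B_i$ has order exactly $m_i$ in $G$. Uniqueness holds because a smooth germ is simply connected in codimension one.
\end{proof}

\begin{definition}\label{def:primitive}
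The \emph{primitive fiber} of $f$ at $s$ is $X_s^\flat=Y_0/G\subset X_s$, where $Y_0$ is the fiber of $Y\to T$ over $0$.
\end{definition}

Theorem~\ref{thm:quotient} is used nowhere else. It is not needed if $S$ is smooth and $\bigcup B_i$ has normal crossings, since $T$ is then a Kummer cover.

\section{Removing the abelian variety part}\label{sec:suspension}

A vector field is \emph{vertical} if it is tangent to the fibers. On a smooth fiber $X_t$, we regard a class in $H_1(X_t,\CC)$ as a holomorphic vector field through the period map $H_1(X_t,\CC)\to\operatorname{Lie}X_t$.

\begin{theorem}\label{thm:suspension}
Let $f:X\to S$ be a minimal abelian fibration and $a=n-\delta(s)$. There exist a connected Galois covering $\tilde X\to X$ with group $\Lambda\cong\ZZ^{2a}$, and an $a$-dimensional space $W$ of vertical holomorphic vector fields on $X$, with the following properties.
\begin{enumerate}
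\item The vector group $W$ acts freely and properly on $\tilde X$. Hence $\tilde X$ is a principal $W$-bundle over a complex space $\cC$ with a $\Lambda$-action.
\item The map $\cC\to S$ is proper with fibers of pure dimension $\delta(s)$. Its general fiber is a union of complex tori permuted transitively by $\Lambda$. The space $\cC$ is terminal and $K_\cC$ is torsion.
\item For $t\in S_0$, let $\mathsf K$ be the kernel of $H_1(X_t,\QQ)\to\Lambda_\QQ$. Then $H_1(X_t,\QQ)=\mathsf K\oplus\mathsf K^\perp$ with respect to the polarization. There is a linear map $\phi$ from $\Lambda_\CC$ to vertical holomorphic vector fields on $X$, such that $\phi(\lambda)|_{X_t}$ is the lift of $\lambda$ to $\mathsf K^\perp_\CC$. For $\lambda$ in a subgroup $\Lambda_0\subset\Lambda$ of finite index, the flow $\exp\phi(\lambda)$ on $\tilde X$ is the deck transformation $\lambda$.
\end{enumerate}
\end{theorem}

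Note that vertical holomorphic vector fields commute, since they do on smooth fibers. They are complete because $f$ is proper.

We first fix notation for the proof. Embed $X\subset\PP^M\times S$ and let $\omega$ be the Fubini--Study form. Choose a saturated subgroup $U\subset H^1(X_s,\ZZ)$ mapping isomorphically onto a lattice in $\mathsf H$, and let $U^{0,1}\subset U_\CC$ correspond to $\mathsf H^{0,1}$. The dual lattice $\Lambda$ is a quotient of $\pi_1(X_s)$. Since $X_s$ is a neighborhood retract, this quotient is induced by a map $X\to\Lambda_\RR/\Lambda$, which we take to be the restriction of a $C^\infty$ map on an ambient manifold. Pulling back $\Lambda_\RR$ gives $\tilde X\to X$ and an equivariant map $\alpha:\tilde X\to\Lambda_\RR$. For $u\in U_\CC$, let $\eta_u=u(d\alpha)$, a closed $1$-form on $X$.

\begin{lemma}\label{lem:fields}
For $u\in U_\CC$, there is a unique vertical holomorphic vector field $\xi_u$ on $X$ such that $\iota_{\xi_u}\omega$ and $\eta_u^{0,1}$ are $\bar\partial$-cohomologous on every smooth fiber.
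\end{lemma}

\begin{proof}
Contraction with $\omega$ is an isomorphism $f_*T_{X/S}\to R^1f_*\cO_X$ over $S_0$. So $\xi=\xi_u$ exists over $S_0$. Write $\langle\cdot\rangle_t$ for the average over $X_t$ with respect to Haar measure. On $X_t$ we have $\iota_\xi\omega-\eta_u^{0,1}=\bar\partial h$ for a function $h$, and $\langle\bar\xi h\rangle_t=0$. Evaluating on $\bar\xi$ gives
\[
\langle|\xi|^2\rangle_t=|\langle\eta_u(\bar\xi)\rangle_t|\le \sup|\eta_u|\cdot\langle|\xi|^2\rangle_t^{1/2}.
\]
Hence $\langle|\xi|^2\rangle_t$ is bounded. A nowhere vanishing pluricanonical form (Lemma~\ref{lem:K}) defines a smooth measure on $X_{\rm reg}$. It has finite mass because $X$ is terminal, and it induces a multiple of Haar measure on each $X_t$. Therefore $\xi$ is square integrable. It extends to $X_{\rm reg}$, and to $X$ by normality.
\end{proof}

\begin{lemma}\label{lem:positive}
The alternating form $(u,u')\mapsto\int_{X_t}\eta_u\wedge\eta_{u'}\wedge\omega^{n-1}$ on $U_\CC$ is independent of $t\in S_0$ and nondegenerate. For $0\ne u\in U^{0,1}$ we have $i\int_{X_t}\bar\eta_u\wedge\eta_u\wedge\omega^{n-1}>0$.
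\end{lemma}

\begin{proof}
The cycle $X_t$ specializes to $\sum e_iE_i$. All $e_i$ are positive, since $f$ is equidimensional and $S$ is normal. So the integral is $\sum e_i\int_{\tilde E_i}$ of the same form. On $\tilde E_i$, a class in $U^{0,1}$ is represented by an antiholomorphic form, and $\omega$ is positive on a dense open set. Thus $U^{0,1}$ is isotropic, the inequality holds, and nondegeneracy follows.
\end{proof}

Let the vector group $W=U^{0,1}$ act on $X$ and $\tilde X$ through the fields $\xi_w$. The function
\[
c(w,x)=\alpha(w\tilde x)-\alpha(\tilde x),\qquad \tilde x\text{ a lift of }x,
\]
is a cocycle $W\times X\to\Lambda_\RR$.

\begin{lemma}\label{lem:drift}
There is a real linear isomorphism $\ell:W\to\Lambda_\RR$ such that $c(w,x)-\ell(w)$ is bounded on $W\times X_s$.
\end{lemma}

\begin{proof}
Take the resolutions $\tilde E_i$ to be functorial, so that the action lifts to them. On $\tilde E_i$, the form $d\alpha$ is a harmonic form plus an exact form. A harmonic $1$-form is the sum of a holomorphic and an antiholomorphic form, so its value on $\xi_w+\bar\xi_w$ is a constant $\ell_i(w)$. Hence $c-\ell_i$ is bounded on $W\times E_i$. Since $X_s$ is connected, all $\ell_i$ equal one map $\ell$. For $u\in U^{0,1}$, the function $u(\ell(w))$ is antilinear in $w$. So $\ker\ell$ is a complex subspace.

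It remains to show that $\ell$ is injective. For $t\in S_0$, the average $\ell_t(w)=\langle c(w,\cdot)\rangle_t$ is linear in $w$, and $\ell_t\to\ell$ as $t\to s$ by Lemma~\ref{lem:cocycle}. Replace $\omega$ and $\eta_u$ on $X_t$ by their translation-invariant representatives. Then
\[
u(\ell_t(w))=\eta_u(\xi_w+\bar\xi_w),\qquad \iota_{\xi_w}\omega=\eta_w^{0,1}.
\]
Suppose that $\ell(w)=0$, so that $\ell(iw)=0$ as well. Then $\eta_w(\bar\xi_w)\to0$, that is, $|\eta_w^{0,1}|\to0$. On the other hand, $i\int_{X_t}\bar\eta_w\wedge\eta_w\wedge\omega^{n-1}$ is a fixed positive multiple of $|\eta_w^{0,1}|^2-|\eta_w^{1,0}|^2$. Lemma~\ref{lem:positive} now forces $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
By Lemmas~\ref{lem:drift} and \ref{lem:cocycle}, the map $\ell^{-1}\circ\alpha:\tilde X\to W$ satisfies the hypothesis of Lemma~\ref{lem:proper}. So $W$ acts freely and properly, and $\cC=\tilde X/W$ is proper over $S$. By the slice theorem, $\cC$ is a complex space and $\tilde X\to\cC$ is a principal bundle. In particular $\cC$ is terminal, and it is smooth if and only if $X$ is.

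For $t\in S_0$, the components of $\tilde X_t$ are commutative complex Lie groups on which $W$ acts by translations. Their quotients are compact, hence tori. A nowhere vanishing pluricanonical form on $X$ is $W$-invariant, as one sees over $S_0$. Contracting it with a basis of $W$ shows that $K_\cC$ is torsion. This proves (1) and (2).

The polarization $[\omega]$ identifies $H^1(X_t,\QQ)$ with $H_1(X_t,\QQ)$. Under this identification, $u\in U_\QQ$ corresponds to the vector field $\xi_u$, and $U_\QQ$ corresponds to $\mathsf K^\perp$. By Lemma~\ref{lem:positive}, the induced map $U_\QQ\to\Lambda_\QQ$ is bijective and independent of $t$. Composing its inverse with $u\mapsto\xi_u$ defines $\phi$. If the lift of $\lambda\in\Lambda$ to $\mathsf K^\perp$ is integral, then $\exp\phi(\lambda)$ is the identity on smooth fibers, hence on $X$. On $\tilde X$ it is the deck transformation $\lambda$.
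\end{proof}

\section{Classification of genus one fibers}\label{sec:genusone}

A \emph{K-trivial genus one fibration} is a flat projective morphism $g:\cC\to T$ from a complex manifold with $K_\cC\sim0$ to a ball around $0\in\CC^b$, whose general fiber is an elliptic curve. We write $C=g^{-1}(0)$, and $T_0$ for the open set over which $g$ is smooth.

\subsection{The curves}
Let $Z_0\to\DD$ be a relatively minimal elliptic surface over a disc with coordinate $\tau$. Let $F$ be its central fiber, and assume that the other fibers are smooth.

Suppose that $F=mD_0$, where $m\ge1$ and $D_0$ has type $\mathrm I_r$ with $r\ge0$. Then $K_{Z_0}+D_0\sim0$. Define $Z_{i+1}$ by blowing up a point of $D_i\subset Z_i$. Let $D_{i+1}$ be the strict transform of $D_i$, together with the exceptional curve if the point is a node. Then $K_{Z_{i+1}}+D_{i+1}\sim0$. After $d\ge0$ steps, contract some components of the central fiber of $Z_d$, possibly none but not all. We call the resulting normal surface $Z^\nu$, together with the image $\tilde D$ of $D_d$, a \emph{modification of degree $d$}.

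\begin{definition}\label{def:curves}
A \emph{generalized Kodaira curve} is the central fiber of a surface $Z\to\DD$ of one of the following kinds.
\begin{itemize}
\item \emph{Contracted.} The fiber $F$ is non-multiple, and $Z$ is obtained from $Z_0$ by contracting some components of $F$, possibly none but not all.
\item \emph{Collapsed.} $Z=Z^\nu$ for a modification of degree $d\le4$ in which $\tilde D$ is a point.
\item \emph{Pinched.} $Z$ is a local complete intersection with $\omega_Z\cong\cO_Z$. Its normalization, with the conductor, is a modification $(Z^\nu,\tilde D)$ in which $\tilde D$ is a curve. The image $D\subset Z$ of $\tilde D$ satisfies $H^1(\cO_D)=0$. The sheaf $\cT_Z^1=\mathcal Ext^1(\Omega_Z,\cO_Z)$ has non-negative degree, modulo torsion, on each component of $D$.
\end{itemize}
\end{definition}

In the pinched case, $Z$ has ordinary double points in codimension one. Indeed, at a generic point of $D$ the conductor is the maximal ideal, and the Gorenstein property makes its colength in the normalization equal to $2$. So $Z$ is semi-log canonical. The normalized components of $\tilde D$ are identified in pairs or folded by an involution. Example~\ref{ex:lines} makes the case $r=0$ explicit.

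In the collapsed case, $\tilde D$ is a simple elliptic or cusp singularity. If $Z_d$ is its minimal resolution, its degree is $-D_d^2=d$. By \cite[Theorem~3.13]{Lau77}, it is a complete intersection if and only if $d\le4$. Thus $Z$ is a local complete intersection with trivial dualizing sheaf in all three cases.

\begin{theorem}\label{thm:genusone}
The central fiber of a K-trivial genus one fibration is a generalized Kodaira curve. It is a contracted one if $g$ has a meromorphic section.
\end{theorem}

\begin{theorem}\label{thm:realization}
Let $C$ be a generalized Kodaira curve, $H$ a finite group acting on $C$, and $L$ a sufficiently ample $H$-linearized line bundle. Then $C$ is the central fiber of a K-trivial genus one fibration $\cC\to T$ to which the action and $L$ extend, with $H$ acting faithfully on $T$. If $H$ is trivial, we can take $\dim T=3$.
\end{theorem}

The rest of this section proves these two theorems.

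\subsection{The vector field and the Weierstrass coefficients}
Let $g$ be a K-trivial genus one fibration and $\Omega$ a nowhere vanishing top form on $\cC$. Define a vertical holomorphic vector field $\xi$ by
\[
\iota_\xi\Omega=g^*(dt_1\wedge\dots\wedge dt_b).
\]
Let $\omega_g=\Omega/dt$ be the dual generator of $\omega_{\cC/T}$. The restriction of $\xi$ to $C$ is the canonical map $\Omega_C\to\omega_C$ followed by the trivialization of $\omega_C$. Up to a scalar, it depends only on $C$.

By Kodaira's canonical bundle formula, $g$ has no multiple fibers in codimension one. Every non-multiple Kodaira fiber has a reduced component. Hence
\begin{equation}\label{eq:smoothpoint}
\text{over a general point of any divisor of $T$, the map $g$ is smooth somewhere.}
\end{equation}
It follows that every vertical holomorphic vector field is $h\xi$ with $h\in\cO(T)$.

\begin{lemma}\label{lem:theta}
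Let $L$ be a $g$-ample line bundle with transition functions $g_{ij}$. Then $R^1g_*\cO_\cC$ is free of rank one, generated by the class $\theta$ of the cocycle $\xi(\log g_{ij})$. In particular $h^0(\cO_C)=h^1(\cO_C)=1$.
\end{lemma}

\begin{proof}
The sheaf $R^1g_*\cO_\cC\cong R^1g_*\omega_{\cC/T}$ has rank one, and it is torsion-free by \cite{Kol86,Tak95}. The trace map to $\cO_T$ sends $\theta$ to the constant $\pm\deg L$, as one checks on smooth fibers. So the trace is an isomorphism. Finally, $R^1$ commutes with base change and $\chi(\cO_C)=0$.
\end{proof}

For any curve with $\omega_C\cong\cO_C$ and $h^0(\cO_C)=1$, duality gives
\begin{equation}\label{eq:subcurve}
H^1(\cO_{C''})=\Hom(\cO_{C''},\cO_C)^\vee=0\quad\text{for every closed subscheme }C''\subsetneq C.
\end{equation}

Over $T_0$, the Jacobian of $g$ has a unique equation $y^2=x^3+a_4x+a_6$ for which $dx/y$ corresponds to $\omega_g$.

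\begin{lemma}\label{lem:weierstrass}
The functions $a_4$ and $a_6$ extend holomorphically to $T$, and the function $\max(|a_4|^{1/4},|a_6|^{1/6})^{-2}$ is integrable near $0$.
\end{lemma}

\begin{proof}
The functions $a_4,a_6$ are constant multiples of the Eisenstein series of the lattice $\Gamma_t\subset\CC$ of periods of $\xi$. A closed orbit with a very small period $p$ stays in a coordinate chart. There its velocity has mean zero and varies by at most a constant times $|p|$ times its maximum, which is impossible. So the nonzero periods are bounded away from $0$. Hence $a_4,a_6$ are bounded, and they extend.

The covolume of $\Gamma_t$ is integrable on $T$, because $\int|\Omega|^2$ is finite. Its product with $\max(|a_4|^{1/4},|a_6|^{1/6})^2$ is a positive continuous function on the moduli space of lattices, tending to infinity at the cusp. This product is therefore bounded below.
\end{proof}

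The key to Theorem~\ref{thm:genusone} is the following bound.

\begin{proposition}\label{prop:order}
The number $\nu_0=\min(\frac14\mult_0a_4,\frac16\mult_0a_6)$ is at most $1$. It is less than $1$ if $g$ has a meromorphic section.
\end{proposition}

\subsection{Families of arcs}
Regard $\cC$ as a projective scheme over $\cO=\cO_{T,0}$. Fix $N\ge1$ and consider the affine space $\CC^{bN}$ of polynomial arcs $\gamma(\tau)=c_1\tau+\dots+c_N\tau^N$ with $c_i\in\CC^b$.

A \emph{cone} is an irreducible closed subvariety $\cK\subset\CC^{bN}$ that is stable under rescaling $\tau$ and under translating $c_N$. Let $\kappa$ be an algebraic closure of its function field, and $\gamma:\Spec\kappa[[\tau]]\to\Spec\cO$ its generic arc. Put
\begin{gather*}
\cd\cK=b+\operatorname{codim}\cK,\qquad
\nu(\cK)=\min\bigl(\tfrac14\ord_\tau a_4(\gamma),\tfrac16\ord_\tau a_6(\gamma)\bigr),\\
\ld\cK=\cd\cK-\lfloor\nu(\cK)\rfloor .
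\end{gather*}
Derivations of $\kappa$ over $\CC$ act on power series coefficientwise. Differentiating with respect to $c_N$ shows that $h(\gamma)\neq0$ for every nonzero $h\in\cO$. So $\gamma^*\cC$ is a smooth genus one curve over $\kappa((\tau))$. We say that $\cK$ \emph{splits} if this curve has a rational point.

\begin{lemma}\label{lem:derivations}
\begin{enumerate}
\item There are derivations $\partial_1,\dots,\partial_b$ of $\kappa$ with $\ord_\tau\det(\partial_i\gamma)\le\cd\cK$.
\item There is $\varepsilon>0$, independent of $N$ and $\cK$, with $\nu(\cK)\le(1-\varepsilon)\cd\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vectors $\partial\gamma$ form the tangent space of $\cK$ at $\gamma$, which contains $\tau^N\kappa^b$. So they generate a submodule of $\kappa[[\tau]]^b$ of colength at most $\cd\cK$. Some $b$ of them form a basis of this submodule.

(2) Take a log resolution of the ideal $(a_4^3,a_6^2)$. Let $F_j$ be its divisors, with multiplicities $d_j$ in this ideal and discrepancies $k_j$. The integrability in Lemma~\ref{lem:weierstrass} gives $d_j/12\le(1-\varepsilon)(k_j+1)$ for some $\varepsilon>0$. Lift $\gamma$, and let $n_j$ be its order of contact with $F_j$. Then $\nu(\cK)=\sum n_jd_j/12$. Logarithmic forms take values in $\kappa[[\tau]]$ on the vectors $\partial_i\gamma$, so $\ord\det(\partial_i\gamma)\ge\sum n_j(k_j+1)$. Now apply (1).
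\end{proof}

\begin{lemma}\label{lem:split}
If $\cK$ splits, then $\ld\cK\ge b$. If $\nu(\cK)\notin\ZZ$, then $\cK$ splits.
\end{lemma}

\begin{proof}
If $\nu(\cK)\notin\ZZ$, the Jacobian of $\gamma^*\cC$ has additive reduction. Then it has no nontrivial torsors over $\kappa((\tau))$ \cite{Ogg62}.

Suppose that $\cK$ splits and put $k=\lfloor\nu(\cK)\rfloor$. The curve $\gamma^*\cC$ has the integral equation
\[
y^2=x^3+\tau^{-4k}a_4(\gamma)\,x+\tau^{-6k}a_6(\gamma),\qquad\text{with }\ \omega_g=\tau^{-k}dx/y.
\]
Let $z$ be an indeterminate and $\kappa'$ an algebraic closure of $\kappa(z)$. Take a point with $x=z$; its coordinate $y$ is a unit of $\kappa'[[\tau]]$. By properness, this point extends to an arc $\tilde\gamma:\Spec\kappa'[[\tau]]\to\cC$ over $\gamma$. Let $\partial_0=\partial/\partial z$, and extend the derivations of Lemma~\ref{lem:derivations} to $\kappa'$. The vector $\partial_0\tilde\gamma$ is vertical, so
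\[
\ord\Omega(\partial_0\tilde\gamma,\dots,\partial_b\tilde\gamma)=-k+\ord\det(\partial_i\gamma)\le\ld\cK.
\]
The center of $\tilde\gamma$ is a point of the curve $C$, so its residue field has transcendence degree at most $1$. Hence the $b+1$ vectors $\partial_i\tilde\gamma$ span a space of dimension at most $1$ modulo $\tau$. The left side is therefore at least $b$.
\end{proof}

Suppose now that $\nu(\cK)=k$ is a positive integer and $N>6k$. Let $\alpha_4$ and $\alpha_6$ be the coefficients of $\tau^{4k}$ in $a_4(\gamma)$ and of $\tau^{6k}$ in $a_6(\gamma)$. They are regular functions on $\cK$, not both zero, independent of $c_N$, and homogeneous of positive degree. A nonzero function with these properties vanishes at the origin, and the components of its zero set are cones of codimension one in $\cK$.

\begin{lemma}\label{lem:cusp}
Assume that $\alpha_4$ and $\alpha_6$ do not both vanish on any prime divisor of $\cK$. Then some cone $\cK'\subset\cK$ of codimension one splits.
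\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\cK'$.} The function $\Delta_0=4\alpha_4^3+27\alpha_6^2$ is nonzero, since otherwise $\alpha_4$ and $\alpha_6$ would have the same zero set. So the Jacobian $J$ of $\gamma^*\cC$ has good reduction $J_0:y^2=x^3+\alpha_4x+\alpha_6$. The class of $\gamma^*\cC$ lies in
\[
H^1(\kappa((\tau)),J)=\Hom(\hat\ZZ,J_0(\kappa)_{\rm tors}).
\]
Let $\Xi\subset J_0(\kappa)$ be its image, a cyclic group of order $e$. For $j\mid e$, let $\Xi_j\subset\Xi$ have order $j$. Consider the classical eta quotient
\[
\Phi=\prod_{j\mid e}\Delta(J_0/\Xi_j)^{j\mu(e/j)}\in\kappa^\times ,
\]
where $\mu$ is the M\"obius function and the discriminants are taken with respect to the differentials induced by $dx/y$.

This expression is a modular form of positive weight for $\Gamma_0(e)$, with no zeros on smooth curves. On a Tate curve with $|\Xi\cap\mu_e|=c$, its order is $\sum_{j\mid e}\mu(e/j)\gcd(c,j)^2$. This is positive if $c=e$ and zero otherwise. In particular the form is holomorphic at all cusps. So $\Phi$ satisfies a monic equation whose other coefficients are homogeneous elements of $\CC[\alpha_4,\alpha_6]$ of positive degree.

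Let $\cK^+$ be the normalization of $\cK$ in the field of definition of the points of $\Xi$. Then $\Phi$ is a regular function on $\cK^+$ that vanishes over the origin. Choose a component of its zero divisor, and let $\cK'\subset\cK$ be its image. This is a component of $(\Delta_0=0)$, hence a cone. By assumption, $\alpha_4$ and $\alpha_6$ are generically nonzero on $\cK'$.

\smallskip
\emph{Step 2: a family of arcs.} Complete $\cK^+$ at the generic point of the chosen divisor, and extend the residue field to an algebraic closure $\kappa'$ of the function field of $\cK'$. We obtain a ring $\kappa'[[u]]$, and $\gamma$ defines a morphism
\[
\Gamma:\Spec R\to\Spec\cO,\qquad R=\kappa'[[u,\tau]].
\]
Its restriction to $u=0$ is the generic arc of $\cK'$. Step 1 did not involve $c_N$, so we may arrange that the derivations $\partial/\partial c_{N,i}$ act on $R$. They send $\Gamma$ to $\tau^N$ times the standard basis vectors.

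We claim that a height one prime $\mathfrak p=(\varpi)\neq(\tau)$ of $R$ maps to a prime of height at most one. Otherwise, the image contains two functions $h_1,h_2$ whose differentials are independent there. The matrix $(\partial h_j(\Gamma)/\partial c_{N,i})$ then has rank $2$ modulo $\mathfrak p$. But both $h_j(\Gamma)$ are divisible by $\varpi$, so the rank is at most $1$. This proves the claim. By \eqref{eq:smoothpoint}, $\Gamma^*\cC$ has a section over the strict henselization of $R_{\mathfrak p}$.

\smallskip
\emph{Step 3: the cone $\cK'$ splits.} Choose $0\neq h\in\cO$ such that $g$ is smooth where $h\ne0$, and let $V=\Spec R[1/\tau h(\Gamma)]$. The generic point of $(u=0)$ lies in $V$. Over $V$, the curve $\Gamma^*\cC$ is a torsor under
\[
J:\ y^2=x^3+\tau^{-4k}a_4(\Gamma)\,x+\tau^{-6k}a_6(\Gamma).
\]
This equation is defined over $R$ and has a nodal closed fiber. So $J$ is a Tate curve, and for each $l$ there is an exact sequence $0\to\mu_l\to J[l]\to\ZZ/l\to0$ on $V$. The torsor is projective, so its class lifts to some $\beta\in H^1(V,J[l])$. Let $\chi\in H^1(V,\ZZ/l)$ be the image of $\beta$. We show that $\chi$ is unramified at each height one prime $\mathfrak p$ of $R$.

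If $\mathfrak p=(\tau)$, the restriction of $\beta$ to the inertia group has image $\Xi$. Since $\Phi$ vanishes at $u=0$, Step 1 gives $\Xi\subset\mu_l$. So $\chi$ is unramified.

If $\mathfrak p\neq(\tau)$, Step 2 shows that $\beta$ is the Kummer class of a point of $J$ over the fraction field of the completed strict henselization of $R_{\mathfrak p}$. For good reduction this class is zero. For multiplicative reduction, the point comes from an element of the multiplicative group by Tate uniformization, and its Kummer class takes values in $\mu_l$. In both cases $\chi$ is unramified.

By purity, $\chi$ extends to the strictly henselian ring $R$. Hence $\chi=0$, and $\beta$ comes from $H^1(V,\mu_l)$. Now restrict to $u=0$. Over $\kappa'((\tau))$, the inclusion $\mu_l\to J$ factors through $\GG_m$ by Tate uniformization. So the torsor is trivial by Hilbert's Theorem 90.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
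Fix $N>6b/\varepsilon$. We claim that every cone has $\ld\ge b-1$. Otherwise, choose $\cK$ of maximal codimension with $\ld\cK\le b-2$. By Lemma~\ref{lem:split}, $k=\nu(\cK)$ is an integer, and $k\ge2$ because $\cd\cK\ge b$. By Lemma~\ref{lem:derivations}, $k\le b/\varepsilon$, so $N>6k$.

Every cone $\cK'\subset\cK$ of codimension one has $\ld\cK'\le b-1$, so it does not split. By Lemma~\ref{lem:cusp}, $\alpha_4$ and $\alpha_6$ both vanish on some such $\cK'$. Then $\nu(\cK')>k$, and $\nu(\cK')$ is an integer by Lemma~\ref{lem:split}. Hence $\ld\cK'\le b-2$, contradicting the choice of $\cK$.

Apply the claim to the cone of all arcs, which has $\cd=b$ and $\nu=\nu_0$. We get $\lfloor\nu_0\rfloor\le1$. If equality holds, this cone does not split. Then $\nu_0=1$ by Lemma~\ref{lem:split}, and $g$ has no meromorphic section.
\end{proof}

\subsection{The general surface section}

\begin{lemma}\label{lem:h0}
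Let $Z\to\DD$ be a Gorenstein surface with trivial dualizing sheaf, whose normalization with conductor is a modification in the above sense. Let $D$ be the reduced image of $D_d$ and $C$ the central fiber. Then $h^0(\cO_C)=1+h^1(\cO_D)$.
\end{lemma}

\begin{proof}
Let $\rho:Z_d\to Z$ be the natural map. A generator of $\omega_Z$ has divisor $-D_d$ on $Z_d$, so there is an exact sequence
\[
0\to\rho_*\omega_{Z_d}\to\omega_Z\cong\cO_Z\to\cO_D\to0.
\]
We have $H^0(\cO_D)=\CC$ and $R^1\rho_*\omega_{Z_d}=0$, and the trace $H^1(\omega_{Z_d})\to\cO(\DD)$ is an isomorphism. Hence $H^1(\cO_Z)\cong\cO(\DD)\oplus H^1(\cO_D)$. Reduce modulo $\tau$ and use $\chi(\cO_C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genusone}]
Let $\DD\subset T$ be a general line through $0$, and $Z=g^{-1}(\DD)$. This is a local complete intersection surface, and $\psi=\omega_g\wedge d\tau$ generates $\omega_Z$. Let $Z_0$ be its relatively minimal model. Write its central fiber as $mD_0$, where $m$ is the multiplicity, and put $k=\lfloor\nu_0\rfloor\in\{0,1\}$.

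The differential $\tau^k\omega_g$ corresponds to a minimal Weierstrass equation of the Jacobian. A holomorphic $2$-form over the punctured disc extends to $Z_0$ if and only if it is square integrable, and this depends only on its periods. Therefore $\tau^k\psi$ generates the direct image of $\omega_{Z_0}$. By the canonical bundle formula,
\[
\operatorname{div}_{Z_0}\psi=(m-1-km)D_0 .
\]

Let $Z^\nu$ be the normalization of $Z$ and $Z'$ its minimal resolution. The divisor of $\psi$ on $Z^\nu$ is minus the conductor. Since $K_{Z'}$ is nef over $Z^\nu$, the form $\psi$ has no zeros on $Z'$. The map $Z'\to Z_0$ is a sequence of blowups, and each center must lie on the polar curve of $\psi$, since otherwise a zero would appear.

If $k=0$, this forces $m=1$ and $Z'=Z_0$, and the conductor is zero. So $Z$ is of the contracted kind. By Proposition~\ref{prop:order}, this is the case when there is a meromorphic section.

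If $k=1$, then $\nu_0=1$ by Proposition~\ref{prop:order}. So the Jacobian is semistable and $D_0$ has type $\mathrm I_r$. Moreover $\operatorname{div}\psi=-D_0$. Hence $Z'=Z_d$ for some $d$, and $(Z^\nu,\tilde D)$ is a modification. If $\tilde D$ is a point, then $Z$ is normal, and $d\le4$ because $Z$ is a local complete intersection. If $\tilde D$ is a curve, it is the conductor, and $H^1(\cO_D)=0$ by Lemmas~\ref{lem:theta} and \ref{lem:h0}. Finally, $\cC$ is smooth, so $\cT^1_Z$ is a quotient of the trivial bundle $N_{Z/\cC}$. Its degrees are therefore non-negative.
\end{proof}

\subsection{Realization of the curves}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $Z$ be as in Definition~\ref{def:curves}. Then $C$ is a local complete intersection with $\omega_C\cong\cO_C$. We have $h^0(\cO_C)=1$, by Lemma~\ref{lem:h0} or, in the contracted case, because Du Val singularities are rational.

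We first show that $\cT_Z^1$ is globally generated with $H^1=0$. If $Z$ is normal, this sheaf has finite length. In the pinched case, its quotient by the largest subsheaf of finite length is a torsion-free sheaf of rank one on $D$. Choose at each singular point of $D$ a germ generating it on every branch. This defines a line subsheaf of finite colength with the same degrees on the components. A line bundle with non-negative degrees on a tree of rational curves is globally generated with $H^1=0$, and the claim follows.

Since $C\subset Z$ is cut out by $\tau$, there is an exact sequence
\[
\cO_C\to\cT^1_C\to\cT^1_Z|_C\to0 .
\]
At a general point of $C$, the transversal ring is $\CC[x]/(x^p)$ or $\CC[x,y]/(xy,x^p+y^q)$. Its Jacobian determinant is nonzero and annihilates $\cT_C^1$. So the first map factors through a proper quotient of $\cO_C$. By \eqref{eq:subcurve}, $\cT^1_C$ is globally generated and $H^1(\cT_C^1)=0$.

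Embed $C$ equivariantly in a projective space $\PP$ by $L$. We have $H^1(T_\PP|_C)=0$. Hence $H^1(N_C)=0$, and $H^0(N_C)\to H^0(\cT^1_C)$ is surjective. So the Hilbert scheme is smooth at $[C]$, and the universal curve is smooth along $C$. Its general fiber is smooth, because $Z$ embeds in $\PP\times\DD$. Since $h^0(\omega)=1$ on nearby fibers, the generator of $\omega_C$ extends to a generator of the relative dualizing sheaf. Multiplying a neighborhood of $[C]$ by a faithful representation of $H$ gives the desired fibration.

A semi-log canonical complete intersection surface has embedding dimension at most $4$, and at most $3$ outside a finite set. So $\cT^1_C$ needs at most $3$ local generators, and at most $2$ outside a finite set. Three general sections therefore generate it. If $H$ is trivial, we restrict the family to a general smooth threefold through $[C]$.
\end{proof}

\section{Twisted products}\label{sec:twisted}

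\subsection{The construction}
Let $g:\cC\to T$ be a K-trivial genus one fibration with a $g$-ample line bundle $L$. Let $\cC^\natural\to\cC$ be the principal $\CC$-bundle of connections on $L$ along $\xi$. If $e_i$ are local frames of $L$, it has fiber coordinates $z_i$ defined by $\nabla_\xi e_i=z_ie_i$. Its class is the generator $\theta$ of Lemma~\ref{lem:theta}. Write $\partial=\partial/\partial z_i$.

The field $\xi$ acts trivially on $R^1g_*\cO_\cC$, since it does so over $T_0$. So it lifts to a field $\xi^\natural$ on $\cC^\natural$ commuting with $\partial$. Put $\mathfrak g=\CC\partial\oplus\CC\xi^\natural$. The pullback of $L$ has a connection along $\mathfrak g$, given by $\nabla_\partial e_i=0$ and $\nabla_{\xi^\natural}e_i=z_ie_i$. Its curvature $\Theta$ is constant, with $\Theta(\partial,\xi^\natural)=1$. For $t\in T_0$, the fiber $\cC_t^\natural$ is the universal vector extension of $\cC_t$. Hence
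\begin{equation}\label{eq:legendre}
\mathfrak g\cong H_1(\cC_t,\CC),\qquad \Theta=-2\pi i\,c_1(L|_{\cC_t}).
\end{equation}

The lift $\xi^\natural$ is unique up to adding a multiple of $\partial$. Suppose that $C$ is singular. Its components are rational by \eqref{eq:subcurve}. Over the normalization $\PP^1$ of a component, $C^\natural$ is a product, and $\xi^\natural$ is $\xi$ plus a constant multiple of $\partial$. The constants agree, as one sees at points where components meet, since $\xi$ vanishes there. We normalize $\xi^\natural$ on $C^\natural$ so that they are zero.

By Theorem~\ref{thm:realization}, every generalized Kodaira curve $C$ with an ample line bundle $L$ and a generator of $\omega_C$ carries such data $C^\natural,\partial,\xi^\natural$. For singular $C$, they do not depend on the chosen family.

\begin{definition}\label{def:twisted}
Let $C$ be a generalized Kodaira curve as above. Consider the following data:
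\begin{itemize}
\item an abelian variety $A=W/\Lambda$ with an ample class $Q\in H^2(A,\QQ)$, viewed as an alternating form on $\Lambda_\CC$;
\item a vector $\sigma\in\Lambda_\CC$, required to be zero if $C$ is smooth;
\item a homomorphism $\epsilon:\Lambda\to\Aut(C)$ with finite image $H$, required to fix $\xi$ unless $\sigma=0$.
\end{itemize}
Let $v\in W$ be the image of $\sigma$. Let $P\to C$ be the principal $W$-bundle induced from $C^\natural$ by $\partial\mapsto v$, and $\tilde\xi$ the vector field on $P$ induced by $\xi^\natural$. The \emph{twisted product} $C\times_{\sigma,\epsilon}A$ is the quotient of $P$ by the action
\begin{equation}\label{eq:action}
\lambda\longmapsto\epsilon(\lambda)\circ\exp\bigl(\lambda+2\pi i\,Q(\sigma,\lambda)\,\tilde\xi\bigr),\qquad\lambda\in\Lambda .
\end{equation}
\end{definition}

Let us explain the action of $H$. It acts on $\xi$ and on $H^1(\cO_C)=H^0(\omega_C)^\vee$ by the same character, so it fixes the class of $P$. Since $H^1(H,W)=H^2(H,W)=0$, its action lifts uniquely to an action on $P$ commuting with $W$. If $\sigma\ne0$, this action fixes $\tilde\xi$. We verify in \S\ref{sec:converse} that \eqref{eq:action} is free and properly discontinuous, with projective quotient.

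If $\sigma=0$, the twisted product is $(C\times A')/H$ with $A'=W/\ker\epsilon$. For $C$ of type $\mathrm I_r$, the vector $v$ is the shear of \cite{Kim26} up to a scalar, and $Q(\sigma,\cdot)$ gives the slope.

\subsection{Every fiber is a twisted product}
Let $f$ be as in Theorem~\ref{thm:main}. We use $T,Y,G$ from Proposition~\ref{prop:cover} and $\tilde X,W,\Lambda,\phi$ from Theorem~\ref{thm:suspension}. Put $\tilde Y=\tilde X\times_XY$ and $\cC_T=\tilde Y/W$. Let $P\subset\tilde X$ be the preimage of $X_s^\flat$, so that $X_s^\flat=P/\Lambda$.

\begin{lemma}\label{lem:reduction}
If $\delta(s)=0$, then $X_s^\flat$ is an abelian variety. If $\delta(s)=1$, then each connected component $\cC'$ of $\cC_T$ is a K-trivial genus one fibration over $T$. In that case $P$ is a principal $W$-bundle over a generalized Kodaira curve $C$, which is an \'etale quotient of the central fiber $C'$ of $\cC'$.
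\end{lemma}

\begin{proof}
An element of $G$ preserving a $W$-orbit in $\tilde Y$ acts on it by a translation of finite order, hence trivially. Since $G$ acts freely on $\tilde Y$, it acts freely on $\cC_T$, with quotient $\cC$.

Let $T'\to T$ be the Stein factorization of $\cC_T\to T$. The group $\Lambda$ is transitive on its general fiber. So all ramification indices over a prime divisor of $T$ are equal. They divide the multiplicity of $Y\to T$ over that divisor, which is $1$. By purity, $T'$ is a disjoint union of copies of $T$. The components of $\cC_T$ are permuted transitively by $\Lambda$, and also by $G$. Let $G_0\subset G$ be the stabilizer of $\cC'$. Then $P$ is a principal $W$-bundle over $C=C'/G_0$.

If $\delta(s)=0$, then $\cC'=T$ and $P$ is a single orbit. So $P/\Lambda$ is a projective complex torus.

If $\delta(s)=1$, then $\cC'\to T$ is a proper map of manifolds with one-dimensional fibers, hence flat and projective near $0$. It has no multiple fibers in codimension one, since $Y\to T$ has none and all components of $\cC_T$ are isomorphic over $T$. So $K_{\cC'}\sim0$ by Lemma~\ref{lem:K}, and $C'$ is a generalized Kodaira curve by Theorem~\ref{thm:genusone}.

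Suppose that $G_0\neq1$. Then $C$ is not simply connected, so $b_1(C')\ge b_1(C)>0$ and $H^1(\cO_{C'_{\rm red}})\ne0$. By \eqref{eq:subcurve}, $C'$ is reduced. So $\cC'$ has a section and $C'$ is of the contracted kind. As $b_1(C')>0$, it has type $\mathrm I_r$ for some $r\ge0$. The same then holds for its \'etale quotient $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume that $\delta(s)=1$. Choose $L$ on $\cC'$ to be pulled back from $\cC$. Choose $\xi$ and $\xi^\natural$ so that on $C'$ they are pulled back from $C$. Let $\cP'\subset\tilde Y$ be the principal bundle over $\cC'$. By Lemma~\ref{lem:theta}, it is induced from $\cC'^\natural$ by $\partial\mapsto v_t$, for a holomorphic function $t\mapsto v_t\in W$. Thus $P$ is induced from $C^\natural$ by $v=v_0$.

The fields $\phi(\lambda)$ are vertical and $W$-invariant. So on $\cP'$ we can write
\[
\phi(\lambda)=w_t(\lambda)+p_t(\lambda)\,\tilde\xi ,
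\]
where the linear maps $w_t:\Lambda_\CC\to W$ and $p_t:\Lambda_\CC\to\CC$ are holomorphic in $t$. Define $\epsilon(\lambda)=\lambda\circ\exp(-\phi(\lambda))$. By Theorem~\ref{thm:suspension}(3), this is an action of the finite group $\Lambda/\Lambda_0$ on $P$, commuting with $W$ and $\phi$. If $p_0\neq0$, it fixes $\xi$ because it fixes $\phi$. If $v\ne0$, it fixes $\xi$ because it fixes the class of $P$.

Suppose first that $C$ is smooth. If $\epsilon$ fixed $\xi$, it would fix all of $W\oplus\CC\tilde\xi$, being finite. This group would act transitively on $P/\Lambda$, making it a torus and $\delta(s)=0$. Hence $p_0=0$ and $v=0$, and we put $\sigma=0$. Let $x\in C$ be any point in this case, and a zero of $\xi$ if $C$ is singular.

In both cases, $\Lambda_0$ acts properly discontinuously on the fiber $P_x\cong W$, through the translations $w_0$. So $w_0$ embeds $\Lambda$ as a lattice in $W$. Put $A=W/w_0(\Lambda)$. The torus $P_x/\Lambda_0$ maps finitely to $X_s$, so $c_1(\cO_X(1))$ pulls back to an ample class $Q_X$ on $A$. This finishes the proof for smooth $C$.

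Assume that $C$ is singular. The real torus $\Lambda_\RR/\Lambda_0$ acts on $X$ through $\phi$, and $P_x/\Lambda_0$ is one of its orbit maps. All orbit maps are homotopic. So for general $t$, the form $Q_X$ is the restriction of the polarization of $Y_t$ to $\mathsf K^\perp\cong\Lambda_\QQ$.

We also have $\mathsf K=H_1(\cC'_t,\QQ)$, where the polarization is $q\,c_1(L)$ for some $q\in\QQ$. We claim that $q>0$. The bundle $\cP'\to\cC'$ is a homotopy equivalence, so $c_1(\cO_X(1))$ defines a class on $\cC'$. The normalization of each component of $C'$ lifts to a rational curve in $\cP'$, on which this class is positive. It is therefore positive on $\cC'_t$, as claimed. Put $Q=Q_X/q$.

By \eqref{eq:legendre} and Theorem~\ref{thm:suspension}(3), the period map of $Y_t$ is
\[
\Pi_t:\mathfrak g\oplus\Lambda_\CC\to W\oplus\CC\tilde\xi,\qquad \partial\mapsto v_t,\quad\xi^\natural\mapsto\tilde\xi,\quad\lambda\mapsto w_t(\lambda)+p_t(\lambda)\tilde\xi .
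\]
By Riemann's bilinear relation, $\ker\Pi_t$ is isotropic for $\Theta\oplus(-2\pi iQ)$. The map $\Pi_0$ is still surjective, so its kernel is isotropic too. Choose $\tilde v\in\Lambda_\CC$ with $w_0(\tilde v)=v$. Then $\ker\Pi_0$ is spanned by
\begin{equation}\label{eq:kernel}
\partial-\tilde v+p_0(\tilde v)\xi^\natural\qquad\text{and}\qquad y-p_0(y)\xi^\natural\quad\text{for }y\in\ker w_0 .
\end{equation}
Pairing these vectors gives $p_0(y)=2\pi iQ(\tilde v,y)$ for all $y\in\ker w_0$. Define $\sigma\in\Lambda_\CC$ by $p_0=2\pi iQ(\sigma,\cdot)$. Since $\ker w_0$ is Lagrangian for $Q$, we get $\sigma-\tilde v\in\ker w_0$. So $v$ is the image of $\sigma$, and $\Lambda$ acts on $P$ by \eqref{eq:action}. If $\sigma\ne0$, then $p_0\neq0$ and $\epsilon$ fixes $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:section}]
A meromorphic section excludes multiple fibers in codimension one. So $T=S$, $X_s^\flat=X_s$ and $\cC'=\cC$. The section becomes holomorphic on a resolution $S'\to S$ of its indeterminacy, which is simply connected. So it lifts to $\tilde X$ and gives a meromorphic section of $\cC$. Now apply Theorem~\ref{thm:genusone}.
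\end{proof}

\subsection{Every twisted product is a fiber}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take data as in Definition~\ref{def:twisted}. The construction is unchanged if we replace $L$ by $\bigotimes_{h\in H}h^*L^{\otimes j}$, multiply $Q$ by $j|H|$, and divide $\sigma$ by $j|H|$. So we may assume that $Q$ is integral and that Theorem~\ref{thm:realization} gives an $H$-equivariant fibration $\cC\to T$ with an extension of $L$. If $H$ is trivial, we take $\dim T=3$, or $\cC=Z_0$ when $C$ is a Kodaira fiber.

Let $\cP\to\cC$ be induced from $\cC^\natural$ by the constant map $\partial\mapsto v$. If $\sigma\ne0$, choose $\xi$ and $\xi^\natural$ to be $H$-invariant by averaging. Let $\Lambda$ act on $\cP$ by \eqref{eq:action}, and put $\Lambda'=\ker\epsilon$. We will show that
\[
X'=\cP/\Lambda'\to T\qquad\text{and}\qquad X=\cP/\Lambda\to T/H
\]
are minimal abelian fibrations. For $\sigma=0$ this is clear, since $X'=\cC\times W/\Lambda'$. Assume that $\sigma\ne0$, so that $C$ is singular.

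\smallskip
\emph{Properness.} Choose a $C^\infty$ map $\beta:\cP\to W$ that is $W$-equivariant and $H$-invariant. The function $\beta(\exp(z\tilde\xi)x)-\beta(x)$ descends to a cocycle on $\CC\times\cC$. It is bounded over $C$, because $\xi^\natural$ is horizontal over the normalization of each component. By Lemma~\ref{lem:cocycle}, after shrinking $T$,
\[
|\beta(\lambda x)-\beta(x)-\lambda|\le\tfrac12|\lambda|+\text{const}.
\]
By Lemma~\ref{lem:proper}, $\Lambda$ acts freely and properly discontinuously, and $X$ is proper over $T/H$. So $X'$ and $X$ are smooth, $X'\to T$ is flat, and $X'\to X$ is \'etale. The general fiber of $X'$ is homogeneous under $W\oplus\CC\tilde\xi$, hence a torus. The form $\Omega$ and a volume form on $W$ give an invariant volume form on $\cP$, so $K_{X'}\sim0$.

\smallskip
\emph{Projectivity.} Let $w:\Lambda_\CC\to W$ be the projection, and put $\phi(y)=w(y)+2\pi iQ(\sigma,y)\tilde\xi$. Let $\iota:\cC^\natural\to\cP$ be the natural map. Consider
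\[
\cC^\natural\times(\Lambda_\CC/\Lambda')\to X',\qquad(x,y)\mapsto\exp(\phi(y))\,\iota(x).
\]
After replacing $x$ by $\exp(2\pi iQ(\sigma,y)\xi^\natural)x$, one sees that this is a principal bundle. Its group is the subspace $\mathsf F\subset\mathfrak g\oplus\Lambda_\CC$ spanned by \eqref{eq:kernel}, with $w_0=w$, $\tilde v=\sigma$ and $p_0=2\pi iQ(\sigma,\cdot)$.

The group $\Lambda_\CC/\Lambda'$ is the universal vector extension of $A'=W/\Lambda'$. So it carries a line bundle of class $Q$ with a holomorphic connection of constant curvature $-2\pi iQ$. Its external product with $L$ has a connection along $\mathfrak g\oplus\Lambda_\CC$ with curvature $\Theta\oplus(-2\pi iQ)$. This curvature vanishes on $\mathsf F$. So parallel transport lifts the action of $\mathsf F$, and the line bundle descends to a line bundle $M$ on $X'$.

Each component of $X'_0$ is the finite image of $(\PP^1\times W)/\Lambda'$, where $\Lambda'$ acts on $\PP^1$ through a one-parameter subgroup. This is $\PP(\mathcal E)$ for an extension $\mathcal E$ of two numerically trivial line bundles on $A'$, so $\cO(1)$ is nef. The bundle $M$ has positive degree on the rulings, because $L$ is ample. It has class $Q$ on the section defined by a zero of $\xi$, where $\cO(1)$ is numerically trivial. So $M$ is numerically a positive multiple of $\cO(1)$ plus the pullback of $Q$, and it is ample. Hence $X'\to T$ is projective near $0$, and so is $X\to T/H$.

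\smallskip
In both cases, $H$ acts faithfully on $T$, and $X'\to T$ has no multiple fibers in codimension one. So $T\to T/H$ is the cover of Proposition~\ref{prop:cover}. The primitive fiber of $X$ is $X_0'/H=C\times_{\sigma,\epsilon}A$. The subspace $\Hom(\Lambda,\QQ)$ of its first cohomology injects into that of a smooth projective variety, namely $A'$. So it injects into the weight one part, and $\delta\le1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Unstable fibers that are not quotients of products]\label{ex:nonsplit}
Let $C$ be an unstable Kodaira fiber, $n\ge2$, and $\epsilon$ trivial. Choose $\sigma$ with $v\ne0$. By Theorem~\ref{thm:main}(2), $C\times_{\sigma,\epsilon}A$ is a fiber of a minimal abelian fibration over a disc.

On a reduced component of $C$, the field $\xi$ generates translations of $\mathbb A^1$. The corresponding component of the fiber is normalized by the $\PP^1$-bundle over $A$ that compactifies the $\GG_a$-torsor with class
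\[
2\pi iQ(\sigma,\cdot)\in\Hom(\Lambda,\CC)/W^\vee=H^1(A,\cO_A).
\]
This class is nonzero because $v\neq0$, and it stays nonzero on every finite \'etale cover of $A$. So the fiber is not a free quotient of the product of a curve and an abelian variety. The N\'eron fiber is a nonsplit extension of $A$ by $\GG_a$.

The same phenomenon appears for the Jacobian of $y^2=(x^3+t)(x^3-1)$. This surface is smooth, and its central fiber is an integral curve with one cusp whose normalization is elliptic. So the N\'eron fiber is the generalized Jacobian of that curve. If it split, the Abel map followed by the projection to $\GG_a$ would give a function on an elliptic curve with a single simple pole.
\end{example}

\begin{example}[Multiple lines]\label{ex:lines}
Start with a fiber $m\mathrm I_0$. Blow up one point and collapse the elliptic curve. The result is a $\PP^1$ of multiplicity $m$. For $m\ge7$, it is not a contraction of a Kodaira fiber.

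Alternatively, blow up $d$ points and glue the elliptic curve $\tilde D$ to itself by a double cover $\tilde D\to D=\PP^1$. The surface $Z$ has four pinch points $x^2=zy^2$. A local computation shows that $\cT^1_Z|_D$ is the norm of the normal bundle of $\tilde D$, twisted by the pinch points. Its degree is $4-d$. So we obtain a pinched curve exactly when $d\le4$.

For $d=0$ and $m\ge2$, this curve is a $\PP^1$ of multiplicity $2m$, with transversal ring $\CC[x,y]/(xy,x^m+y^m)$. It is not even generically planar. The case $m=2$ includes the quadruple line $(x^2=y^2=0)$ in the family of all complete intersections of two quadrics in $\PP^3$.
\end{example}

\begin{example}[Terminal total spaces]\label{ex:terminal}
Consider the family of curves in $\PP^4$ defined by the $4\times4$ Pfaffians of skew-symmetric $5\times5$ matrices of linear forms. Its total space is locally the product of a manifold with the cone over $\operatorname{Gr}(2,5)$. So it is a minimal genus one fibration. A general matrix in only four of the variables defines five concurrent lines spanning $\PP^4$, which is not a local complete intersection. Hence this family, and its product with an abelian variety, have fibers outside the list of Theorem~\ref{thm:main}.
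\end{example}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:cocycle}
Let $M\to S$ be a proper map, and let a finite-dimensional real vector space $V$ act on $M$ over $S$. Let $c:V\times M\to\RR^k$ be a continuous cocycle, so that $c(w+w',x)=c(w,w'x)+c(w',x)$. Assume that $c$ is bounded on $V\times M_s$. Then for every $\varepsilon>0$ we have $|c(w,x)|\le\varepsilon|w|+\text{\rm const}$ over a neighborhood of $s$.
\end{lemma}

\begin{proof}
Let $B$ be the bound on $V\times M_s$, and put $r=(B+1)/\varepsilon$. Over a neighborhood of $s$ we have $|c(w,x)|\le B+1$ for $|w|\le r$. Write an arbitrary $w$ as a sum of $\lceil|w|/r\rceil$ equal vectors, and apply the cocycle relation.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $V$ be a finite-dimensional real vector space and $\Gamma\subset V$ a closed cocompact subgroup. Let $\Gamma$ act on a locally compact space $M$ over $S$. Assume that there is a map $\beta:M\to V$ such that $M\to V\times S$ is proper and
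\[
|\beta(wx)-\beta(x)-w|\le\tfrac12|w|+\text{\rm const}\qquad\text{for }w\in\Gamma,\ x\in M.
\]
Then the action is free and proper, and $M/\Gamma\to S$ is proper.
\end{lemma}

\begin{proof}
We have $|\beta(wx)-\beta(x)|\ge\frac12|w|-\text{const}$, so the action is proper. Its stabilizers are compact subgroups of $V$, hence trivial. Given $x$, choose $w\in\Gamma$ within bounded distance of $-\beta(x)$. Then $|\beta(wx)|\le\frac12|\beta(x)|+\text{const}$. By iteration, every orbit meets a fixed set $\{|\beta|\le r\}$, and this set is proper over $S$.
\end{proof}

\end{document}
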